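\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the integral Tate conjecture for powers of curves and tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\ell$-adic integral Tate conjecture, in every codimension, for all powers of a curve over a finite field and of its Jacobian, provided that the Frobenius eigenvalues are multiplicatively independent and that Frobenius is cyclic modulo $\ell$. The prime $\ell$ may be $2$ and may divide the discriminant of Frobenius to any order. The same method, which rests on tilting modules for the symplectic group, treats complete intersections of odd dimension and gives the integral Hodge conjecture for all powers of some Jacobians with complex multiplication.
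\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective variety over $\FF_q$, and let $\ell$ be a prime different from the characteristic $p$. A class in $\Hoh^{2i}(\overline Y,\ZZ_\ell(i))$ is a \emph{Tate class} if a power of Frobenius fixes it. We say that the \emph{integral Tate conjecture holds for $Y$ at $\ell$} if, for every $i$, all Tate classes lie in the image of
\[
\CH^i(\overline Y)\otimes\ZZ_\ell\longrightarrow\Hoh^{2i}(\overline Y,\ZZ_\ell(i)).
\]

This can fail. Colliot-Th\'el\`ene and Szamuely~\cite{cts} carried the torsion examples of Atiyah and Hirzebruch~\cite{ah} over to finite fields. Non-torsion examples were found by Pirutka and Yagita~\cite{py}, by Kameko~\cite{kameko}, and by Antieau~\cite{antieau}, who used the representation theory of quotients of $\SL_n$. All of these varieties approximate classifying spaces.

It remains to decide what happens for classical varieties, such as products of curves and abelian varieties. Rationally, their Tate classes are known to be algebraic when the Frobenius eigenvalues are independent (see~\cite{milne}), and a proof in general is given in the recent preprint~\cite{openai}. Integrally, the Hodge conjecture fails for very general principally polarized abelian varieties of dimension at least $4$, by Engel, de Gaay Fortman, and Schreieder~\cite{egfs}; see also~\cite{es}. Over finite fields, the main positive results concern one-cycles. They include Schoen's theorem~\cite{schoen}, which assumes the Tate conjecture for surfaces, and the work of Totaro on abelian threefolds~\cite{totaro}, of Beckmann and de Gaay Fortman on Jacobians~\cite{bdgf}, and of Scavia and Suzuki~\cite{ss}.

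Here we use representation theory to construct cycles of every codimension. Let $X$ be a smooth projective geometrically connected curve over $\FF_q$, an abelian variety, or a smooth complete intersection of odd dimension. Put $w=1$ in the first two cases and $w=\dim X$ in the third. Let $F$ be the Frobenius acting on $V=\Hoh^w(\overline X,\ZZ_\ell)$, with eigenvalues $\alpha_1,q^w/\alpha_1,\ldots,\alpha_g,q^w/\alpha_g$. We call $X$ \emph{independent} if $\alpha_1,\ldots,\alpha_g,q$ are multiplicatively independent. We call $X$ \emph{cyclic at $\ell$} if $V/\ell$ is generated by one vector as an $\FF_\ell[F]$-module.

\begin{theorem}\label{thm:main}
Let $C$ be a curve over $\FF_q$ that is independent and cyclic at $\ell$, and let $J$ be its Jacobian. Then the integral Tate conjecture holds at $\ell$ for $C^n$ and $J^n$, for all $n$.
\end{theorem}

\begin{theorem}\label{thm:ci}
Let $X$ be a smooth complete intersection over $\FF_q$ of odd dimension and of degree prime to $\ell$. If $X$ is independent and cyclic at $\ell$, then the integral Tate conjecture holds at $\ell$ for $X^n$, for all $n$.
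\end{theorem}

When the eigenvalues of $F$ are distinct modulo $\ell$, one can argue with the eigenprojectors of $F$. The content of the theorems is at the primes dividing the discriminant, where these projectors have denominators. For instance, $F$ may be a single Jordan block modulo $\ell$. The hypotheses are met often.

\begin{theorem}\label{thm:often}
\begin{enumerate}
\item Fix $g\geq2$ and $\ell\neq p$. As $r\to\infty$, the proportion of genus $g$ curves over $\FF_{p^r}$ that are independent and cyclic at $\ell$ has a positive lower limit. This limit is at least $1-c_g\ell^{-3}$, where $c_g$ depends only on $g$.
\item Every independent abelian variety of dimension $g$ over $\FF_q$ is isogenous to one all of whose powers satisfy the integral Tate conjecture at every prime $\ell>g$ with $\ell\neq p$.
\end{enumerate}
\end{theorem}

An automorphism can take the place of Frobenius. In the following example no prime has to be inverted.

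\begin{theorem}\label{thm:hodge}
Let $r$ be an odd prime and let $C$ be the complex curve $y^2=x^r+1$. The integral Hodge conjecture holds in every codimension for all powers of $C$ and of its Jacobian.
\end{theorem}

The idea is to regard Frobenius as a point of the symplectic group $\G$. A $\G$-equivariant polynomial map from $\G$ to cohomology takes a Tate class as its value at that point. Tilting modules show that every such map is a sum of traces of algebraic correspondences, even in characteristic $\ell$. Steinberg's theory of regular elements shows that these values fill out the whole lattice of Tate classes. The representation theory is an application of Donkin's work on conjugating representations~\cite{donkin-conj}, which extends results of Kostant and Richardson in characteristic zero. What is new is its use to produce integral cycles.

We fall short of the natural goal, which is the following statement.

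\begin{conjecture}\label{conj}
The integral Tate conjecture holds at every $\ell\neq p$ for every product of curves over a finite field.
\end{conjecture}

For an independent curve that is not cyclic at $\ell$, we prove only that its Tate classes become algebraic after a pullback which is injective modulo $\ell$; see Proposition~\ref{prop:efface}.

Section~\ref{sec:rep} contains the representation theory, and Section~\ref{sec:cycles} deduces the four theorems. The example in Section~\ref{sec:app} shows that, without cyclicity, products of divisors do not give all Tate classes.

\section{Representation theory of the symplectic group}\label{sec:rep}

Let $V$ be a free module of rank $2g$ with a perfect alternating form, and let $\G=\Sp(V)$. A \emph{K\"unneth module} is a tensor product of exterior powers of $V$. Such modules are self-dual, and they are the multihomogeneous summands of the algebras $\wedge^*(V^{\oplus n})$. If $M$ and $W$ are K\"unneth modules and $\varphi\in\Hom_\G(M,M\otimes W)$, the partial trace over $M$ defines an equivariant map
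\[
t_\varphi:\G\longrightarrow W,\qquad t_\varphi(x)=\Tr_M\bigl((x\otimes1)\circ\varphi\bigr),
\]
where $\G$ acts on itself by conjugation.

Over an algebraically closed field $\kappa$ of any characteristic, we use the following known results. We write $\Hoh^0(\lambda)$ for the induced module of highest weight $\lambda$. A filtration is \emph{good} if its quotients are induced modules.

\begin{enumerate}
\item[(A)] Tensor products of modules with good filtrations have good filtrations. A module with a good filtration has no higher $\G$-cohomology, and the dimension of its invariants is determined by its character~\cite[II.4]{jantzen}. The exterior powers of $V$ have good filtrations~\cite{ar}, so K\"unneth modules are tilting.
\item[(B)] List the dominant weights as $\lambda_0,\lambda_1,\ldots$, compatibly with the dominance order. Let $A_i\subseteq\kappa[\G]$ be spanned by the matrix coefficients of modules whose dominant weights are among $\lambda_0,\ldots,\lambda_i$. Then $A_i/A_{i-1}\cong\Hoh^0(\lambda_i)\boxtimes\Hoh^0(\lambda_i)$ as a $\G\times\G$-module (Donkin and Koppinen; see~\cite[II.4.20]{jantzen}).
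\item[(C)] The ring $\kappa[\G]^\G$ is a polynomial ring on $g$ generators. Each fiber of the resulting map $\chi:\G\to\mathbb{A}^g$ is reduced and irreducible of codimension $g$. It contains exactly one class of \emph{regular} elements, those whose centralizer has dimension $g$, and this class is dense in the fiber. The irregular elements have codimension $3$ in $\G$~\cite{steinberg}.
\end{enumerate}

\subsection{Cyclic elements}

\begin{lemma}\label{lem:model}
Let $\Lambda$ be a commutative ring, let $q\in\Lambda^\times$, and let $h\in\Lambda[s]$ be monic of degree $g$. Then $R=\Lambda[x]/(x^gh(x+q/x))$ has a perfect alternating form for which multiplication by $x$ is a similitude with multiplier $q$.
\end{lemma}

\begin{proof}
Put $R^+=\Lambda[s]/(h)$, so that $R=R^+[x]/(x^2-sx+q)$. The determinant in the basis $1,x$ is a perfect alternating form over $R^+$, and $x$ multiplies it by $q$. Compose it with the functional $R^+\to\Lambda$ giving the coefficient of $s^{g-1}$, which generates $\Hom_\Lambda(R^+,\Lambda)$.
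\end{proof}

\begin{lemma}\label{lem:regular}
An element $x\in\G(\kappa)$ is regular if and only if $V$ is a cyclic $\kappa[x]$-module.
\end{lemma}

\begin{proof}
Suppose that $V$ is cyclic. The commutant of $x$ is $R=\kappa[x]$, which has the form in Lemma~\ref{lem:model} with $q=1$. The centralizer of $x$ in $\G$ is the kernel of the norm $N:R^\times\to(R^+)^\times$. Every unit of $R^+$ is a constant times a product of elements
\[
s-\mu-\mu^{-1}=-\mu^{-1}N(x-\mu),\qquad\mu\in\kappa^\times,
\]
and constants are norms. So $N$ is onto and its kernel has dimension $g$.

Conversely, each fiber of $\chi$ contains a cyclic element by Lemma~\ref{lem:model}. By (C), every regular element of the fiber is conjugate to it.
\end{proof}

\subsection{Covariants}

In this subsection we work over $\kappa$. Fix a K\"unneth module $W$ and a maximal torus $T$. Let $\mathcal{C}=(\kappa[\G]\otimes W)^\G$ be the space of equivariant maps $\G\to W$.

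\begin{proposition}\label{prop:traces}
The maps $t_\varphi$ span $\mathcal{C}$.
\end{proposition}

\begin{proof}
We show by induction on $i$ that $(A_i\otimes W)^\G$ lies in their span. Write $\lambda=\lambda_i=\sum a_j\omega_j$ in terms of the fundamental weights, and put $M=\bigotimes_j(\wedge^jV)^{\otimes a_j}$. All weights of $M$ are at most $\lambda$, and $\lambda$ has multiplicity one. Since $M$ has a good filtration, there is a surjection $M\to\Hoh^0(\lambda)$ whose kernel has a good filtration. The same is true of $M^\vee\cong M$.

The matrix coefficients of $M$ lie in $A_i$ and not all of them lie in $A_{i-1}$. They therefore give a nonzero $\G\times\G$-map
\[
c:M^\vee\boxtimes M\longrightarrow A_i/A_{i-1}\cong\Hoh^0(\lambda)\boxtimes\Hoh^0(\lambda).
\]
By Frobenius reciprocity the space of such maps is a line. So, up to a scalar, $c$ is the product of the two surjections above. By (A), its kernel has a good filtration for the diagonal copy of $\G$, and so does $\ker(c)\otimes W$. It follows that
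\[
\Hom_\G(M,M\otimes W)=(M^\vee\otimes M\otimes W)^\G\longrightarrow(A_i/A_{i-1}\otimes W)^\G
\]
is onto. This map sends $\varphi$ to the class of $t_\varphi$. Any element of $(A_i\otimes W)^\G$ thus differs from some $t_\varphi$ by an element of $(A_{i-1}\otimes W)^\G$.
\end{proof}

\begin{proposition}\label{prop:values}
If $x\in\G(\kappa)$ is regular, then the values $t_\varphi(x)$ span a subspace of $W$ of dimension at least $\dim W^T$.
\end{proposition}

\begin{proof}
For $c\in\mathbb{A}^g(\kappa)$, let $\mm_c$ be its maximal ideal and let $Z_c=\chi^{-1}(c)$. By (C), the functions $\chi_1-c_1,\ldots,\chi_g-c_g$ form a regular sequence. Their Koszul complex, tensored with $W$, is a finite resolution of $\kappa[Z_c]\otimes W$ by direct sums of copies of $\kappa[\G]\otimes W$. These have no higher cohomology, by (A) and (B). Hence the resolution remains exact on taking invariants, and
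\[
\mathcal{C}/\mm_c\mathcal{C}\cong(\kappa[Z_c]\otimes W)^\G.
\]

For general $c$ we have $Z_c\cong\G/T$, and the right side is $W^T$. Since $\G$ is reductive, $\mathcal{C}$ is a finitely generated $\kappa[\G]^\G$-module. By semicontinuity, the right side has dimension at least $\dim W^T$ for every $c$.

Now take $c=\chi(x)$. The fiber $Z_c$ is reduced and the class of $x$ is dense in it, so an equivariant map $Z_c\to W$ is determined by its value at $x$. Evaluation at $x$ therefore embeds $\mathcal{C}/\mm_c\mathcal{C}$ in $W$. We conclude by Proposition~\ref{prop:traces}.
\end{proof}

\subsection{Invariants of the exterior algebra}

Let $V=\ZZ^{2g}$, with symplectic basis $a_r,b_r$. Write $a_{r,i},b_{r,i}$ for the basis of the $i$th summand of $V^{\oplus n}$. For a generic symmetric $n\times n$ matrix $B$, set
\[
\theta_B=\sum_{r,i,j}B_{ij}\,a_{r,i}\wedge b_{r,j}.
\]
Then $\exp(\theta_B)$ is a polynomial in the $B_{ij}$, $i\leq j$, with coefficients in $\wedge^*(V^{\oplus n})$. The next statement is also a consequence of the Howe duality of Adamovich and Rybnikov~\cite{ar}.

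\begin{proposition}\label{prop:invariants}
The coefficients of $\exp(\theta_B)$ span the $\G$-invariants of $\wedge^*(V^{\oplus n})$ over $\ZZ$ and over every algebraically closed field.
\end{proposition}

\begin{proof}
In characteristic zero this is the first fundamental theorem of invariant theory. By (A), the invariants have the same dimension in every characteristic. It is therefore enough to show that the coefficients span a saturated sublattice.

We have
\[
\exp(\theta_B)=\prod_{r=1}^g\ \sum_{|I|=|J|}\pm\det(B_{I,J})\,a_{r,I}\wedge b_{r,J}.
\]
View this as a linear map $\wedge^*(V^{\oplus n})^\vee\to\ZZ[B]$. Its image is the span of the products of at most $g$ minors of $B$. By De Concini and Procesi~\cite[\S5]{dp}, the standard products of minors form a $\ZZ$-basis of $\ZZ[B]$, and straightening a product of minors does not increase the number of factors. So this image is saturated. A map of lattices has saturated image exactly when its transpose does, and the image of the transpose is the span of the coefficients.
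\end{proof}

\subsection{Lattices}

Let $\Lambda$ be the ring of integers in a finite extension $K$ of $\QQ_\ell$, with maximal ideal $\mm$, and let $V$ be a symplectic $\Lambda$-lattice. Let $\omega\in V\otimes V$ be the tensor dual to the form. For $u\in\G(\Lambda)$, a \emph{pairing tensor} is an element of $V^{\otimes2m}$ obtained from
\[
(u^{e_1}\otimes1)\omega\otimes\cdots\otimes(u^{e_m}\otimes1)\omega,\qquad e_j\geq0,
\]
by permuting the $2m$ factors.

\begin{theorem}\label{thm:lattice}
Suppose that $u\in\G(\Lambda)$ has distinct eigenvalues over $\overline K$ and that $V/\mm V$ is cyclic under $u$. Let $S\subseteq\G_K$ be the maximal torus centralizing $u$. For a K\"unneth module $W$, put $W^S=W\cap W_K^S$.
\begin{enumerate}
\item The lattice $W^S$ is spanned over $\Lambda$ by the values $t_\varphi(u)$, where $M$ runs over the K\"unneth modules and $\varphi$ over $\Hom_\G(M,M\otimes W)$.
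\item The lattice $(V^{\otimes2m})^S$ is spanned over $\Lambda$ by the pairing tensors.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be the algebraic closure of $\Lambda/\mm$. The reduction $\bar u$ is regular by Lemma~\ref{lem:regular}. The lattice $W^S$ is saturated in $W$, and its rank is the multiplicity $\dim W_\kappa^T$ of the zero weight. In both parts the proposed generators lie in $W^S$. By Nakayama's lemma, it suffices to show that their images in $W_\kappa$ span a space of dimension at least $\dim W_\kappa^T$.

For (1), apply Proposition~\ref{prop:invariants} to the K\"unneth module $M^\vee\otimes M\otimes W$. It shows that $\Hom_{\G_\kappa}(M_\kappa,M_\kappa\otimes W_\kappa)$ is spanned by reductions of equivariant maps over $\Lambda$. Now use Proposition~\ref{prop:values}.

For (2), we show that every $t_\varphi(\bar u)\in V_\kappa^{\otimes2m}$ is a combination of pairing tensors. The formula for $t_\varphi$ makes sense on all of $\End(V_\kappa)$. Identifying the dual of $V_\kappa^{\otimes2m}$ with $\End(V_\kappa)^{\otimes m}$, we obtain a $\G$-invariant polynomial in matrices $x,y_1,\ldots,y_m$ that is linear in each $y_j$.

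By a theorem of Zubkov~\cite{zubkov}, valid for the symplectic group in every characteristic, the invariants of several matrices are generated by the coefficients of the characteristic polynomials of words in these matrices and their adjoints. A generator that is linear in some $y_j$ must be a trace. So our polynomial is a combination, with invariants of $x$ as coefficients, of products of traces of words in which each $y_j$ or its adjoint appears once in all.

Put $x=\bar u$. Its adjoint $\bar u^{-1}$ is a polynomial in $\bar u$. Taking $y_j=v_{2j-1}\otimes v_{2j}$, each product of traces becomes a combination of products of terms $\langle v_a,\bar u^ev_b\rangle$, in which each $v_a$ appears once. These products are the pairing tensors. Proposition~\ref{prop:values} finishes the proof.
\end{proof}

\section{The integral Hodge and Tate conjectures}\label{sec:cycles}

Over an algebraically closed field we fix an isomorphism $\ZZ_\ell(1)\cong\ZZ_\ell$. A class with coefficients in $\Lambda$ is \emph{algebraic} if it is a $\Lambda$-linear combination of cycle classes. Since $\Lambda$ is free over $\ZZ_\ell$, a $\ZZ_\ell$-class that is algebraic over $\Lambda$ is algebraic over $\ZZ_\ell$.

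\begin{theorem}\label{thm:abelian}
Let $A$ be an abelian variety over an algebraically closed field of characteristic different from $\ell$, and let $V=\Hoh^1(A,\Lambda)$. Let $\theta\in\wedge^2V$ be perfect, with stabilizer $\G$, and suppose that every $\theta^k/k!$ is algebraic. Let $u=c\,f^*$, where $c\in\Lambda^\times$ and $f\in\End(A)$. Suppose that $u$ lies in $\G(\Lambda)$, has distinct eigenvalues, and is cyclic modulo $\mm$. Then every class in $\Hoh^*(A^n,\Lambda)$ fixed by the centralizer $S$ of $u$ is algebraic.
\end{theorem}

\begin{proof}
We first show that the $\G$-invariant classes on every power $A^N$ are algebraic. Let $p_i:A^N\to A$ be the projections, and put $\theta_i=p_i^*\theta$ and $\theta_{ij}=(p_i+p_j)^*\theta$. Then
\[
\theta_B=\sum_iB_{ii}\theta_i+\sum_{i<j}B_{ij}(\theta_{ij}-\theta_i-\theta_j).
\]
So the coefficients of $\exp(\theta_B)$ are integral polynomials in pullbacks of the classes $\theta^k/k!$. They are algebraic, and they span the invariants by Proposition~\ref{prop:invariants}.

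Next, let $W$ be a K\"unneth summand of $\Hoh^*(A^n,\Lambda)$. We may suppose that its degree is even, because $-1\in S$. Let $M$ be a K\"unneth summand of $\Hoh^d(A^m,\Lambda)$, and let $\varphi\in\Hom_\G(M,M\otimes W)$. Extend $\varphi$ by zero on the other summands of $\Hoh^*(A^m,\Lambda)$. By Poincar\'e duality it is induced by a $\G$-invariant class $z$ on $A^m\times A^m\times A^n$, and $z$ is algebraic by the first paragraph.

Pull $z$ back along the graph of $f^{\times m}$ and push the result forward to $A^n$. By the computation that proves the Lefschetz trace formula, we obtain $\pm c^{-d}t_\varphi(u)$. Hence $t_\varphi(u)$ is algebraic. These classes span $W^S$ by Theorem~\ref{thm:lattice}(1).
\end{proof}

\subsection{Finite fields}

Let $X$ be as in the introduction and independent. Take $\Lambda$ to contain $\sqrt q$, and put $u=q^{-w/2}F$. The eigenvalues of $u$ are $\mu_i^{\pm1}$, where the numbers $\mu_i=q^{-w/2}\alpha_i$ are multiplicatively independent. They are therefore distinct, and every positive power of $u$ generates a Zariski dense subgroup of $S$. So the Tate classes in a K\"unneth module are exactly the classes fixed by $S$.

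\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $h$ be the hyperplane class and $d$ the degree, which is a unit in $\ZZ_\ell$. The cohomology of $\overline X$ is torsion-free and is the direct sum of $V$ and the span of the powers of $h$. The cup product on $V$ is perfect and alternating. Up to sign, the tensor $\omega$ is the algebraic class
\[
\Delta-\frac1d\sum_{i=0}^wh^i\times h^{w-i}.
\]
Since $F$ is induced by an endomorphism of $\overline X$, all pairing tensors are algebraic. A Tate class on $\overline X{}^n$ is a sum of products of powers of $h$ with Tate classes in tensor powers of $V$. Odd tensor powers contribute nothing, and Theorem~\ref{thm:lattice}(2) applies to the even ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C^n$, repeat the last proof with $h$ the class of a geometric point and $d=1$. For $J^n$, let $\theta$ be the principal polarization. By Poincar\'e's formula, $\theta^k/k!$ is the class of the image of $\mathrm{Sym}^{g-k}\overline C$ in $\overline J$. Apply Theorem~\ref{thm:abelian} with $f$ the Frobenius endomorphism.
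\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:often}]
For (1), we count curves in the family of tricanonically embedded curves. Its geometric monodromy modulo any prime $\ell'\neq p$ is $\Sp_{2g}(\FF_{\ell'})$~\cite[\S5]{dm}.

By Chavdarov~\cite{chavdarov}, the proportion of curves for which the Galois group of the characteristic polynomial of $F$ is $\{\pm1\}^g\rtimes\mathfrak{S}_g$ tends to $1$. Such a curve is independent. Indeed, the multiplicative relations among the numbers $\alpha_i^2/q$ form a Galois-stable subgroup of $\ZZ^g$, which is zero or of finite index. In the second case each $\alpha_i$ is $\sqrt q$ times a root of unity, and the Galois group would be abelian. In the first case, taking absolute values shows that $\alpha_1,\ldots,\alpha_g,q$ are independent.

By the Chebotarev theorem~\cite[\S9.7]{ks}, Frobenius modulo $\ell$ becomes equidistributed among the elements of $\GSp_{2g}(\FF_\ell)$ with multiplier $p^r$. Some of these are cyclic, by Lemma~\ref{lem:model}. The others are defined by equations of degree bounded in terms of $g$, and they have codimension $3$ by Lemma~\ref{lem:regular} and (C). So their proportion is at most $c_g\ell^{-3}$.

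For (2), the characteristic polynomial of $F$ is separable. So $\Hoh^1(\overline A,\QQ_\ell)$ contains an $F$-stable lattice isomorphic to $\ZZ_\ell[F]$, and $\Hoh^1(\overline A,\ZZ_\ell)$ is such a lattice for all but finitely many $\ell$. After an isogeny this is true for all $\ell\neq p$. Lemma~\ref{lem:model} gives a perfect class $\theta\in\Hoh^2(\overline A,\ZZ_\ell)$ with $F\theta=q\theta$, which is algebraic by Tate's theorem~\cite{tate}. If $\ell>g$, then every $\theta^k/k!$ is algebraic, and Theorem~\ref{thm:abelian} applies.
\end{proof}

The following is what we can prove towards Conjecture~\ref{conj} with no hypothesis modulo $\ell$.

\begin{proposition}\label{prop:efface}
Let $J$ be the Jacobian of an independent curve, and let $\ell\neq p$. There are an abelian variety $A$ and a homomorphism $f:A\to J$, injective on $\Hoh^1(-,\ZZ/\ell)$, such that for every $n$ all Tate classes in $\Hoh^1(\overline J,\ZZ_\ell)^{\otimes n}$ pull back to algebraic classes on $\overline A{}^n$.
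\end{proposition}

\begin{proof}
Put $R=\ZZ_\ell[F]$ and $V=\Hoh^1(\overline J,\ZZ_\ell)$. Choose $B$ isogenous to $J$ with $\Hoh^1(\overline B,\ZZ_\ell)\cong R$. Since $R$ is self-dual as an $R$-module, the dual of a surjection $R^a\to V^\vee$ is a saturated embedding $V\to R^a$. By~\cite{tate}, it agrees modulo $\ell$ with the map induced by some $f:A=B^a\to J$. The pullback of a Tate class is a sum of Tate classes in copies of $R^{\otimes n}$. By Lemma~\ref{lem:model} and Theorem~\ref{thm:lattice}(2), these are combinations of pairing tensors, which are products of divisor classes by~\cite{tate}.
\end{proof}

\subsection{Complex multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Let $\zeta$ be a primitive $r$th root of unity, and let $u$ be induced by $(x,y)\mapsto(\zeta x,y)$. Then $\Hoh^1(C,\ZZ)$ is a projective $\ZZ[\zeta]$-module of rank one. So $u$ is symplectic, has distinct eigenvalues, and is cyclic modulo every prime. The CM type of $C$ is nondegenerate~\cite{kubota}. This means that the Hodge group is the whole torus $S$, so Hodge classes are fixed by $S$.

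For the powers of the Jacobian, Poincar\'e's formula and Theorem~\ref{thm:abelian} show that an integral Hodge class is algebraic over $\ZZ_\ell$ for every $\ell$. For the powers of $C$, the same follows from Theorem~\ref{thm:lattice}(2). Since the cohomology is finitely generated, the class is algebraic over $\ZZ$.
\end{proof}

\section{Appendix: a non-cyclic example}\label{sec:app}

On $C^n$ the cycles used above are products of divisors. We show that these do not suffice in general. Let
\[
\OO=\{(a,b,c)\in\ZZ_\ell^3:a\equiv b\equiv c\bmod\ell\}.
\]
Let $C$ be an independent curve of genus $3$ with $V=U\oplus U^\vee$, where $U=\OO$ and $F$ acts on $U$ by a unit of $\OO$. An element of $\GSp_6(\ZZ_\ell)$ close to such an $F$ is conjugate to an element of the same torus. So the condition on $(V,F)$ is open, and such curves exist by the equidistribution used above, applied modulo a power of $\ell$.

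Consider the summand
\[
\End(U\otimes U)\cong U\otimes U\otimes U^\vee\otimes U^\vee\subseteq\Hoh^4(\overline C{}^4,\ZZ_\ell).
\]
There are no Tate classes in $U\otimes U$ or in $U^\vee\otimes U^\vee$, and those in $U\otimes U^\vee$ form the ring $\OO$. Hence the components of products of divisors in this summand span the image of
\[
\rho:(\OO\otimes\OO)^{\oplus2}\longrightarrow\End(U\otimes U),\qquad(a,b)\longmapsto a+b\sigma,
\]
where $\sigma$ exchanges the two factors.

Over $\QQ_\ell$, the kernel of $\rho$ is spanned by the pairs $(e_i\otimes e_i,-e_i\otimes e_i)$, where $e_1,e_2,e_3$ are the primitive idempotents. So $\rho$ has rank $15$. On the other hand, $\OO/\ell\cong\FF_\ell[x,y]/(x,y)^2$. If $\mathfrak{n}$ is its maximal ideal, then $a(1-\sigma)=0$ for every $a$ in the $4$-dimensional space $\mathfrak{n}\otimes\mathfrak{n}$. So $\rho$ has rank at most $14$ modulo $\ell$, and its image is not saturated.

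Thus $\overline C{}^4$ carries a Tate class of codimension $2$ outside the $\ZZ_\ell$-algebra generated by divisors. Any proof of Conjecture~\ref{conj} will need other cycles.

\end{document}
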